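\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dL}{\mathbf{L}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\divv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
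\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\title{\bf Restrictions of Fourier-Mukai transforms to divisors and their intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toda proved that a derived equivalence of smooth projective varieties restricts to intersections of pluricanonical divisors, provided that they are complete intersections and that the restricted kernels are sheaves. We remove the second hypothesis, and for derived intersections we remove both. For ordinary intersections we give a necessary and sufficient condition, and counterexamples in every dimension at least three. We also determine, up to multiples, all divisors to which an equivalence restricts.
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be smooth complex projective varieties, and $\Phi\colon D(X)\to D(Y)$ an equivalence between their bounded derived categories of coherent sheaves, with quasi-inverse $\Psi$. Since $\Phi$ commutes with Serre functors, the canonical divisor controls how far $Y$ can be from $X$. This principle underlies the reconstruction theorem of Bondal and Orlov~\cite{BO2}, and the work of Bridgeland-Maciocia~\cite{BM} and Kawamata~\cite{Ka} on surfaces.

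Toda~\cite{To} turned it into a method of induction on the dimension. He starts from two correspondences.
\begin{itemize}
\item For $m\in\ZZ$, each $E\in|mK_X|$ determines a divisor $E^\dag\in|mK_Y|$.
\item For $E_i\in|m_iK_X|$, $1\le i\le n$, each connected component $C$ of the scheme $\bigcap E_i$ determines a connected component $C^\dag$ of $\bigcap E_i^\dag$.
\end{itemize}
For closed subschemes $C\subset X$ and $C'\subset Y$, possibly derived, let us say that $\Phi$ \emph{restricts to} $(C,C')$ if some equivalence $\Phi_C$ makes the diagram
$$
\begin{CD}
D(X) @>\dL i_C^*>> D(C) @>i_{C*}>> D(X)\\
@V\Phi VV @V\Phi_C VV @V\Phi VV\\
D(Y) @>\dL i_{C'}^*>> D(C') @>i_{C'*}>> D(Y)
\end{CD}
$$
2-commutative. In \cite[Section 4]{To} Toda speculates that $D(C)$ and $D(C^\dag)$ may be equivalent. His main theorem \cite[Theorem 1.1]{To} says that $\Phi$ restricts to $(C,C^\dag)$ under two hypotheses: both are complete intersections, that is, of codimension $n$; and the derived restrictions of the kernels of $\Phi$ and $\Psi$ to $C\times Y$ are shifts of sheaves.

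Lieblich and Olsson~\cite[Theorem 1.3]{LO} later treated general fibers of the canonical fibration for arbitrary kernels. They showed that, away from the base loci and over a dense open subset of the canonical model, the kernel comes from the fiber product. Special divisors and base loci are not covered by that statement.

Our main theorem needs neither of Toda's hypotheses, and no genericity. It applies to all \emph{compatible} divisors, meaning the effective divisors $E$ such that $\Phi$ conjugates $\otimes\oO_X(E)$ into the tensor product with a line bundle. These include all members of all $|mK_X|$, and the two correspondences extend to them (Section~\ref{corr}). We write $\bC$ for the space $C$ endowed with the derived structure sheaf $\oO_{E_1}\otimes^{\dL}\cdots\otimes^{\dL}\oO_{E_n}$, and define $\bC^\dag$ likewise. Thus $\bC=C$ exactly when $C$ has codimension $n$.

\begin{thm}\label{main}
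Let $E_1,\dots,E_n$ be compatible divisors, for instance arbitrary members $E_i\in|m_iK_X|$ with $m_i\in\ZZ$. Let $C$ be a connected component of $\bigcap E_i$. Then $\Phi$ restricts to $(\bC,\bC^\dag)$. In particular:
\begin{itemize}
\item $\Phi$ restricts to $(E,E^\dag)$ for every $E\in|mK_X|$.
\item $\Phi$ restricts to $(C,C^\dag)$ whenever both have codimension $n$.
\item If $C$ is smooth of codimension $n$, then so is $C^\dag$.
\end{itemize}
\end{thm}

When the intersection has excess dimension, one can still ask about the ordinary schemes $C$ and $C^\dag$. For points $x\in X$ and $y\in Y$, put
$$P_x=\Phi(\oO_x),\qquad Q_y=\Psi(\oO_y),\qquad Y_x=\Supp P_x,\qquad X_y=\Supp Q_y .$$

\begin{thm}\label{classical}
In the situation of Theorem~\ref{main}, the following are equivalent.
\begin{itemize}
\item[(a)] $\Phi$ restricts to $(C,C^\dag)$.
\item[(b)] For all $y\ne y'$ and all $x\neq x'$,
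$$\Ext^*_C(\dL i_C^*Q_{y'},\dL i_C^*Q_y)=0,\qquad
\Ext^*_{C^\dag}(\dL i_{C^\dag}^*P_{x'},\dL i_{C^\dag}^*P_x)=0.$$
\end{itemize}
If $C$ and $C^\dag$ are local complete intersections of any codimension, for example if they are smooth, these are also equivalent to:
\begin{itemize}
\item[(c)] $\omega_C$ is numerically trivial on $X_y$ for all $y\in C^\dag$, and $\omega_{C^\dag}$ is numerically trivial on $Y_x$ for all $x\in C$.
\end{itemize}
\end{thm}

These conditions can fail on a surface of general type. Even if we forget the diagram, Toda's speculation is false for ordinary intersections: it holds when $\dim X\le2$, and fails for two canonical divisors in every higher dimension (Theorem~\ref{threshold}). So the derived structure in Theorem~\ref{main} cannot be dropped.

The next result shows that, up to multiples, only one numerical property of $K_X$ matters.

\begin{thm}\label{divisors}
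Let $D$ be any effective divisor on $X$.
\begin{itemize}
\item[(i)] $\Phi$ restricts to $(D,D')$ for some closed subscheme $D'\subset Y$ if and only if $D$ is compatible.
\item[(ii)] Some positive multiple of $D$ is compatible if and only if $D\cdot\gamma=0$ for every curve $\gamma$ contained in some $X_y$.
\end{itemize}
\end{thm}

The multiple is needed, even for a smooth $D$ with $2D\in|-K_X|$ (Example~\ref{enriques}). As an application of Theorem~\ref{main}, we prove in Section~\ref{kod} that $\dim C=\dim C^\dag$ when $K_X$ or $-K_X$ has Iitaka dimension at least $\dim X-1$. In that range the complete intersection hypothesis need only be checked on $X$. We do not know whether $\dim C=\dim C^\dag$ always holds.

The method is to transport $\oO_C$ through $\Phi$ as an algebra, and to recover $D(C)$ from its modules. This is possible because there are no negative extensions between sheaves on the diagonal. Lieblich and Olsson~\cite[Section 3]{LO} used the same vanishing to match the Koszul complexes of pluricanonical systems as kernels; we match their multiplications too. A related use of algebra structures occurs in Seidel's noncommutative divisors~\cite{Se}. The proof of Theorem~\ref{divisors} is in the spirit of Rouquier's invariance of $\mathrm{Aut}^0\times\Pic^0$~\cite{Ro2}, which has been used to transport sections of $\omega_X^{m}\otimes\alpha$ for $\alpha\in\Pic^0(X)$; see \cite{CLP}.

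\section{Derived categories and kernels}

\subsection*{Notations and conventions}
\begin{itemize}
\item We work over $\CC$. Functors between derived categories are exact and $\CC$-linear, and points are closed.
\item Tensor products and duals of objects of derived categories are derived.
\item Convolution of kernels is written $\circ$. For $F\in D(X)$ we put $F_\Delta=\Delta_*F$; this is a kernel of $F\otimes-$.
\item The kernels of $\Phi$ and $\Psi$ are $\pP,\eE\in D(X\times Y)$. They exist and are unique by Orlov's theorem~\cite{Or}. We put $d=\dim X=\dim Y$.
\end{itemize}

Since $\eE\cong\pP^\vee\otimes p_1^*\omega_X[d]$, both kernels have the same support $\Gamma\subset X\times Y$. The fibers of the two projections of $\Gamma$ are the sets $Y_x$ and $X_y$. They are nonempty and connected, because $P_x$ and $Q_y$ have endomorphism ring $\CC$. We recall two known results.

\begin{thm}[Canonaco-Stellari {\cite[Theorem 1.2]{CS}}]\label{CS}
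Two objects of $D(Y\times Y)$ which define isomorphic functors have isomorphic cohomology sheaves.
\end{thm}

\begin{lem}[{\cite[Lemma 7.3]{To}, \cite[Corollaries 5.23, 6.14]{Hu}}]\label{points}
Let $T\colon D(X)\to D(Y)$ be an equivalence.
\begin{itemize}
\item[(i)] If $T(\oO_x)$ has finite support, there are a neighborhood $U$ of $x$, a birational morphism $f\colon U\to Y$ and $r\in\ZZ$ with $T(\oO_{x'})\cong\oO_{f(x')}[r]$ for all $x'\in U$.
\item[(ii)] If $X=Y$ and $T(\oO_x)\cong\oO_x$ for all $x$, the kernel of $T$ is $M_\Delta$ for a line bundle $M$.
\end{itemize}
\end{lem}

We also use a standard determinant argument; compare \cite{Ka}.

\begin{lem}\label{det}
Let $V$ be a projective scheme, $F\in D(V)$, and $\rho\colon F\otimes L\to F\otimes M$ an isomorphism, where $L,M$ are line bundles. Then $L$ and $M$ have the same degree on each curve in $\Supp F$.

Suppose also that sections $s$ of $L$ and $t$ of $M$ satisfy $\rho\circ(1\otimes s)=1\otimes t$. Let $\nu\colon V'\to\Supp F$ be a morphism from a normal variety. Then either $\nu^*s$ and $\nu^*t$ are both zero, or both are nonzero and have the same divisor.
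\end{lem}
\begin{proof}
Given $\nu$, choose a cohomology sheaf $\hH$ of $F$ whose support contains $\nu(V')$. The torsion free quotient of $\nu^*\hH$ has rank $r>0$. Taking determinants on this quotient, $\rho$ gives an isomorphism $\nu^*L^r\cong\nu^*M^r$. In the second situation it carries $\nu^*s^r$ to $\nu^*t^r$. Both claims follow.
\end{proof}

\section{Algebras of kernels and their modules}

This section collects what we need from higher algebra. Let $\dD(X)$ be the stable $\infty$-category of quasi-coherent complexes. Let $\End(X)$ be the monoidal $\infty$-category of its $\CC$-linear colimit preserving endofunctors. By \cite[Theorem 8.9]{Toe} and \cite[Theorem 1.2]{BFN}, kernels give an equivalence $\dD(X\times X)\simeq\End(X)$, under which convolution becomes composition. The tensor product defines a monoidal functor
$$\delta_X\colon\dD(X)\to\End(X),\qquad F\mapsto F_\Delta .$$
The kernels $\pP$ and $\eE$ extend $\Phi$ and $\Psi$ to inverse equivalences between $\dD(X)$ and $\dD(Y)$. Conjugation is a monoidal equivalence
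$$\Theta\colon\End(X)\to\End(Y),\qquad a\mapsto\pP\circ a\circ\eE,$$
and it takes $D(X\times X)$ to $D(Y\times Y)$.

By a derived closed subscheme we mean a closed immersion $i\colon Z\to X$ of derived schemes with $i_*\oO_Z\in D(X)$. We write $\oO_Z$ also for $i_*\oO_Z$. The category $D(Z)$ consists of the complexes on $Z$ with bounded coherent cohomology.

\begin{lem}\label{modules}
Let $Z\subset X$ and $Z'\subset Y$ be derived closed subschemes. If $\Theta\delta_X(\oO_Z)\simeq\delta_Y(\oO_{Z'})$ as associative algebras in $\End(Y)$, then $\Phi$ restricts to $(Z,Z')$.
\end{lem}
\begin{proof}
As $i$ is affine, $\dD(Z)$ is the category of $\oO_Z$-modules in $\dD(X)$, and $i_*$ is the forgetful functor \cite[Proposition 2.5.1.1]{SAG}. These are the modules over the monad $\delta_X(\oO_Z)$. The equivalence $\Phi$ identifies them with the modules over $\Theta\delta_X(\oO_Z)$ in $\dD(Y)$. We obtain an equivalence $\dD(Z)\simeq\dD(Z')$ which commutes with push-forwards, hence with their left adjoints. It takes $D(Z)$ onto $D(Z')$, since an object lies in $D(Z)$ exactly when its push-forward lies in $D(X)$.
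\end{proof}

\begin{lem}\label{rigid}
\begin{itemize}
\item[(i)] $\delta_Y$ embeds the ordinary monoidal category of line bundles on $Y$, with all $\oO_Y$-linear maps, as a full monoidal subcategory of $\End(Y)$.
\item[(ii)] Let $C'\subset Y$ be an ordinary closed subscheme. Any associative algebra in $\End(Y)$ with underlying object $(\oO_{C'})_\Delta$ is equivalent to the algebra $\delta_Y(\oO_{C'})$.
\end{itemize}
\end{lem}
\begin{proof}
Let $F\in\dD(Y)$ lie in cohomological degrees $\le0$, and let $G$ be a sheaf. The functor $\Delta_*$ is exact, and fully faithful on sheaves. Hence
$$\delta_Y\colon\Map(F,G)\to\Map(F_\Delta,G_\Delta)$$
is an equivalence, both sides being the discrete set $\Hom(\hH^0(F),G)$. This proves (i).

For (ii), take $G=\oO_{C'}$ and $F=G^{\otimes k}$ with $k\ge0$. We find that the non-symmetric endomorphism operad of $G_\Delta$ is discrete, and equals that of $G$ in the ordinary category of sheaves. So an algebra structure on $G_\Delta$ is an ordinary $\oO_Y$-algebra structure on $\oO_{C'}$. Such a structure is $(a,b)\mapsto uab$ for a unit $u$, and multiplication by $u$ identifies it with the usual one.
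\end{proof}

\section{Correspondences of divisors}\label{corr}

Here we extend Toda's correspondences, and decide when $\Phi$ restricts to a given pair of subschemes. By \cite[Lemma 4.3]{To} there are functorial isomorphisms
\begin{equation}\label{twist}
\pP\circ F_\Delta\cong\pP\otimes p_1^*F,\qquad G_\Delta\circ\pP\cong\pP\otimes p_2^*G .
\end{equation}

\begin{defi}
A line bundle $L$ on $X$ is compatible if $\Theta(L_\Delta)\cong L^\dag_\Delta$ for a line bundle $L^\dag$ on $Y$. An effective divisor $E$ is compatible if $\oO_X(E)$ is.
\end{defi}

Compatible line bundles form a group. It contains $\omega_X$, with $\omega_X^\dag=\omega_Y$, because $\Phi$ commutes with Serre functors. For compatible $L$, the functor $\Theta$ induces an isomorphism
$$H^0(X,L)=\Hom((\oO_X)_\Delta,L_\Delta)\cong H^0(Y,L^\dag),\qquad s\mapsto s^\dag,$$
well defined up to a scalar. If $E=\divv(s)$ we put $E^\dag=\divv(s^\dag)$. For $L=\omega_X^m$ this is the correspondence of \cite[Corollary 4.4]{To}.

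We say that closed subsets $Z\subset X$ and $Z'\subset Y$ \emph{match} if $\Gamma\cap(Z\times Y)=\Gamma\cap(X\times Z')$. In that case $\Phi$ identifies the objects supported on $Z$ with those supported on $Z'$.

\begin{lem}\label{match}
\begin{itemize}
\item[(i)] If $L$ is compatible, then $p_1^*L$ and $p_2^*L^\dag$ are numerically equivalent on $\Gamma$. In particular $L$ is numerically trivial on each $X_y$.
\item[(ii)] If $E$ is compatible, then the supports of $E$ and $E^\dag$ match. The two divisors have the same pull-back to any normal variety which maps to $\Gamma$ and dominates $X$.
\item[(iii)] If $E_1,\dots,E_n$ are compatible, there is a bijection $C\mapsto C^\dag$ between the connected components of $\bigcap E_i$ and of $\bigcap E_i^\dag$, such that $C$ and $C^\dag$ match.
\end{itemize}
\end{lem}
\begin{proof}
By (\ref{twist}) there is an isomorphism $\pP\otimes p_1^*L\cong\pP\otimes p_2^*L^\dag$ carrying $s$ to $s^\dag$. So (i) and (ii) follow from Lemma~\ref{det}, in which $V'$ may be a point. In particular $\bigcap E_i$ and $\bigcap E_i^\dag$ have the same inverse image in $\Gamma$. This inverse image maps onto each of them by a proper map with connected fibers, which gives (iii).
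\end{proof}

\begin{prop}\label{criterion}
Let $C\subset X$ and $C'\subset Y$ be arbitrary closed subschemes. Then $\Phi$ restricts to $(C,C')$ if and only if $\Theta((\oO_C)_\Delta)\cong(\oO_{C'})_\Delta$ in $D(Y\times Y)$. In that case the ideal sheaves satisfy $\Theta((I_C)_\Delta)\cong(I_{C'})_\Delta$.
\end{prop}
\begin{proof}
If $\Phi$ restricts, then $\Phi(\oO_C\otimes\Psi(-))\cong\oO_{C'}\otimes-$. The kernel $(\oO_{C'})_\Delta$ is a sheaf, so the two kernels are isomorphic by Theorem~\ref{CS}. Conversely, if the kernels are isomorphic, they are equivalent as algebras by Lemma~\ref{rigid}(ii), and Lemma~\ref{modules} applies. The last claim follows by taking the fibers of the unit maps of these algebras.
\end{proof}

By (\ref{twist}), the condition reads $\pP\otimes\oO_{C\times Y}\cong\pP\otimes\oO_{X\times C'}$. For complete intersections of pluricanonical divisors, this isomorphism is Step 2 of \cite[Section 5]{To}. So the proposition already removes Toda's hypothesis on the kernels. Derived intersections need a further argument, since their structure sheaves are complexes.

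\section{Proof of Theorem~\ref{main}}

The proof has four steps. In Step 1 we transport all the line bundles $\oO_X(\sum a_iE_i)$ together. In Step 2 we build the structure sheaf of the derived intersection from them. Step 3 separates the connected components, and Step 4 treats smoothness. Put
$$\kK=\oO_{E_1}\otimes\cdots\otimes\oO_{E_n},\qquad
\kK^\dag=\oO_{E_1^\dag}\otimes\cdots\otimes\oO_{E_n^\dag}.$$
Let $\Lambda$ be the poset $\ZZ^n$ with the componentwise order. It is a symmetric monoidal category under addition. Denote the standard basis by $e_1,\dots,e_n$. We have symmetric monoidal functors on $\Lambda$,
$$u_X(a)=\oO_X\Big(\sum a_iE_i\Big)\subset\CC(X),\qquad
u_Y(a)=\oO_Y\Big(\sum a_iE_i^\dag\Big)\subset\CC(Y).$$
They send arrows to inclusions, and their monoidal structure is multiplication of rational functions.

\begin{step}
The monoidal functors $\Theta\delta_Xu_X$ and $\delta_Yu_Y$ from $\Lambda$ to $\End(Y)$ are equivalent.
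\end{step}
\begin{proof}
Each $u_X(a)$ is compatible. By Lemma~\ref{rigid}(i), we therefore have $\Theta\delta_Xu_X\simeq\delta_Yv$ for an ordinary monoidal functor $v$ from $\Lambda$ to line bundles on $Y$. We identify $v(0)$ with $\oO_Y$ by the unit. Then $v(0\to e_i)$ is a section with divisor $E_i^\dag$.

Every arrow of $\Lambda$ is a composite of translates of the arrows $0\to e_i$. So $v$ sends every arrow to a map which is an isomorphism at the generic point $\eta$ of $Y$. As $\Lambda$ is directed, this identifies all the spaces $v(a)_\eta$ with $v(0)_\eta=\CC(Y)$. Thus each $v(a)$ becomes a subsheaf of $\CC(Y)$, the arrows become inclusions, and $v(e_i)=\oO_Y(E_i^\dag)$.

The structure isomorphisms $v(a)\otimes v(b)\to v(a+b)$ are natural in $(a,b)$. For $a=b=0$ we get the multiplication of $\oO_Y$, so all of them are induced by the multiplication of $\CC(Y)$. It follows that $v(a)=\oO_Y(\sum a_iE_i^\dag)$, and that $v\cong u_Y$ as monoidal functors.
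\end{proof}

\begin{step}
We have $\Theta\delta_X(\kK)\simeq\delta_Y(\kK^\dag)$ as associative algebras.
\end{step}
\begin{proof}
Let $\aA$ be the $\infty$-category of functors from $\Lambda^{\mathrm{op}}$ to complexes of vector spaces, with Day convolution. It has the following universal property \cite[Section 4.8.1]{HA}. Monoidal functors from $\Lambda$ to a presentably monoidal $\CC$-linear stable $\infty$-category are the same as $\CC$-linear colimit preserving monoidal functors from $\aA$. The same holds for symmetric monoidal functors.

Hence $u_X$ and $u_Y$ extend to symmetric monoidal functors $U_X\colon\aA\to\dD(X)$ and $U_Y\colon\aA\to\dD(Y)$. By Step 1, there is an equivalence of monoidal functors
\begin{equation}\label{linear}
\Theta\delta_XU_X\simeq\delta_YU_Y .
\end{equation}

Concretely, $\aA$ is the derived category of $\ZZ^n$-graded modules over $R=\CC[t_1,\dots,t_n]$, where $\deg t_i=e_i$. The object $a\in\Lambda$ is $R(a)$, and the arrow $-e_i\to0$ is multiplication by $t_i$. So $U_X(R/t_i)$ is a commutative algebra whose unit map is the surjection $\oO_X\to\oO_{E_i}$. It is therefore the usual algebra $\oO_{E_i}$. For the commutative algebra $B=\bigotimes_iR/t_i$ in $\aA$ we get $U_X(B)\simeq\kK$, and likewise $U_Y(B)\simeq\kK^\dag$. Now evaluate (\ref{linear}) on $B$.
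\end{proof}

Write $\kK=\bigoplus_C\kK_C$ and $\kK^\dag=\bigoplus_C\kK_C^\dag$, where $\kK_C=\oO_{\bC}$ and $\kK_C^\dag=\oO_{\bC^\dag}$.

\begin{step}
$\Phi$ restricts to $(\bC,\bC^\dag)$. Moreover $\Theta((\kK_C)_\Delta)\cong(\kK_C^\dag)_\Delta$, compatibly with the unit maps.
\end{step}
\begin{proof}
By Step 2 and Lemma~\ref{modules}, $\Phi$ restricts to the pair of whole derived intersections. The summand $D(\bC)$ consists of the objects whose push-forward to $X$ is supported on $C$. As $C$ and $C^\dag$ match, it corresponds to $D(\bC^\dag)$.

The kernel $\Theta((\kK_C)_\Delta)$ is a summand of $\kK^\dag_\Delta$, so it is supported on the diagonal. Its functor sends $\oO_y$ to $\Phi(\kK_C\otimes Q_y)$, which vanishes for $y\notin C^\dag$. So it is supported on the diagonal of $C^\dag$. This holds for every $C$, hence the isomorphism of Step 2 respects the two decompositions.
\end{proof}

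In codimension $n$ the local equations of the divisors form a regular sequence, so the derived structure is the ordinary one. Only the last item of Theorem~\ref{main} remains.

\begin{step}
If $C$ is smooth of codimension $n$, then so is $C^\dag$.
\end{step}
\begin{proof}
Let $y\in C^\dag$. Since $D(\bC^\dag)\simeq D(C)$, the total space $\Ext^*_{\bC^\dag}(\oO_y,\oO_y)$ is finite dimensional. We compute it with Tate's resolution~\cite{Ta}.

Let $z_1,\dots,z_d$ be local parameters at $y$, and $f_i=\sum_ja_{ij}z_j$ a local equation of $E_i^\dag$. The stalk $\kK_y^\dag$ is the Koszul algebra on variables $\epsilon_i$ of degree $-1$ with $\partial\epsilon_i=f_i$. Adjoin variables $\xi_j$ of degree $-1$ and $\tau_i$ of degree $-2$, with
$$\partial\xi_j=z_j,\qquad\partial\tau_i=\epsilon_i-\sum_ja_{ij}\xi_j .$$
Using the $\partial\tau_i$ as variables in place of the $\epsilon_i$, we see that this is a semifree resolution of the residue field. So our $\Ext$ space is dual to the cohomology of $\bigwedge(\xi)\otimes\CC[\tau]$, where $\partial\tau_i=-\sum_ja_{ij}(y)\xi_j$.

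If the matrix $(a_{ij}(y))$ had rank less than $n$, a polynomial ring in one variable would split off as a tensor factor, and the cohomology would be infinite dimensional. Hence $df_1,\dots,df_n$ are linearly independent at $y$.
\end{proof}

\section{Proofs of Theorems~\ref{classical} and \ref{divisors}}

We first pass from $\bC$ to $C$. The functor $\Theta$ need not commute with truncation, and the following lemma is a substitute.

\begin{lem}\label{degree}
Let $G\in D(X)$ lie in degrees $\le a$. If $\Phi(G\otimes Q_y)$ is supported in $\{y\}$ for all $y$, then $\Theta(G_\Delta)$ lies in degrees $\le a$.
\end{lem}
\begin{proof}
The fiber of $\Theta(G_\Delta)$ over $y$ is $N=\Phi(G\otimes Q_y)$. By Nakayama's lemma, it suffices to show that $N$ lies in degrees $\le a$. Suppose $N\neq0$, and let $t$ and $q$ be the top degrees of $N$ and $Q_y$.

Choose a triangle $N'\to N\to\oO_y[-t]$ whose second map is surjective on $\hH^t$. Then $N'$ is an iterated extension of objects $\oO_y[-j]$ with $j\le t$, so $\Psi(N')$ lies in degrees $\le t+q$. Hence $\hH^{t+q}(\Psi(N))$ surjects onto $\hH^q(Q_y)\ne0$. But $\Psi(N)=G\otimes Q_y$ lies in degrees $\le a+q$. So $t\le a$.
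\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
By adjunction, the first group in (b) is $\Ext^*_Y(\oO_{y'},\Phi(\oO_C\otimes Q_y))$, and similarly for the second. So (b) says that for all $x$ and $y$,
\begin{equation}\label{pt}
\Supp\Phi(\oO_C\otimes Q_y)\subset\{y\},\qquad
\Supp\Psi(\oO_{C^\dag}\otimes P_x)\subset\{x\}.
\end{equation}
In particular (a) implies (b).

\emph{(b) implies (a).} Consider the triangle $\kK_C\to\oO_C\to G$. As $\oO_C=\hH^0(\kK_C)$, the object $G$ lies in degrees $\le-2$. By Step 3 and (\ref{pt}), it satisfies the hypothesis of Lemma~\ref{degree}. Therefore
$$\Hom(\Theta(G_\Delta)[-1],(\oO_{C^\dag})_\Delta)=0.$$
So the map $\Theta((\kK_C)_\Delta)\cong(\kK_C^\dag)_\Delta\to(\oO_{C^\dag})_\Delta$ factors through a morphism
$$\alpha\colon\Theta((\oO_C)_\Delta)\to(\oO_{C^\dag})_\Delta,$$
which commutes with the unit maps from $(\oO_Y)_\Delta$. Exchanging $X$ and $Y$, we get a morphism $\beta$ in the opposite direction with the same property.

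Now $\alpha\beta$ is an endomorphism of the sheaf $(\oO_{C^\dag})_\Delta$ which fixes the surjection from $(\oO_Y)_\Delta$. So it is the identity. For the same reason $\Theta^{-1}(\beta\alpha)$ is the identity. Thus $\alpha$ is an isomorphism, and Proposition~\ref{criterion} gives (a).

From now on let $C$ and $C^\dag$ be local complete intersections, of codimensions $c$ and $c^\dag$. Let $N$ be the normal bundle of $C$. We have $\omega_C=\omega_X|_C\otimes\det N$, and $\omega_X$ is numerically trivial on $X_y$. So in (c) we may replace $\omega_C$ by $\det N$.

\emph{(c) implies (b).} If $y\notin C^\dag$, then $\oO_C\otimes Q_y=0$. Let $y\in C^\dag$, and choose $x\in X_y\subset C$. The map $\bigoplus_i\oO_C(-E_i)\to N^\vee$ is surjective. So there is a set $J$ of $c$ indices such that
$$\bigoplus_{j\in J}\oO_C(-E_j)\to N^\vee$$
is an isomorphism at $x$. Its determinant is a section of a line bundle which is numerically trivial on the connected projective set $X_y$. This section does not vanish at $x$, so it vanishes nowhere on $X_y$.

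Hence near $X_y$ the equations of the $E_j$, $j\in J$, generate $I_C$, and they form a regular sequence. By Step 2, applied to these $c$ divisors,
$$\Phi(\oO_C\otimes Q_y)\cong\Phi\Big(\bigotimes_{j\in J}\oO_{E_j}\otimes Q_y\Big)\cong\bigotimes_{j\in J}\oO_{E_j^\dag}\otimes\oO_y .$$
This gives the first half of (\ref{pt}). The second is symmetric.

\emph{(a) implies (c).} The equivalence $\Phi$ conjugates $\oO_C\otimes-$ into $\oO_{C^\dag}\otimes-$. So it does the same for the right adjoints, which are given by the duals of $\oO_C$ and $\oO_{C^\dag}$. We have $\oO_C^\vee\cong i_{C*}\det N[-c]$, and $\oO_{C^\dag}^\vee$ is locally isomorphic to $\oO_{C^\dag}[-c^\dag]$. For $y\in C^\dag$ we get
\begin{align*}
i_{C*}(\dL i_C^*Q_y\otimes\det N)[-c]&\cong\Psi(\oO_{C^\dag}^\vee\otimes\oO_y)\\
&\cong\Psi(\oO_{C^\dag}\otimes\oO_y)[-c^\dag]\cong i_{C*}\dL i_C^*Q_y[-c^\dag].
\end{align*}
Comparing top degrees gives $c=c^\dag$. So the sum $\hH$ of the cohomology sheaves of $\dL i_C^*Q_y$ satisfies $\hH\otimes\det N\cong\hH$. Its support is $X_y$, and Lemma~\ref{det} shows that $\det N$ is numerically trivial there. The argument for $C^\dag$ is the same.
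\end{proof}

For Theorem~\ref{divisors} we use the fact that the powers of an element of an algebraic group return to every Zariski neighborhood of the identity.

\begin{lem}\label{return}
Let $L$ be a line bundle on $X$ which is numerically trivial on $X_y$. Then $\Phi(Q_y\otimes L^k)$ has finite support for some integer $k\ne0$.
\end{lem}
\begin{proof}
There are a closed subscheme $j\colon S\hookrightarrow X$ with support $X_y$ and an object $Q'\in D(S)$ such that $Q_y\cong j_*Q'$ \cite[Lemma 7.40]{Ro1}. Let $G$ be the algebraic group $\Pic^0(S)$. A numerically trivial line bundle on a projective scheme has a positive power in $\Pic^0$ \cite[Theorem 9.6.3]{Kl}. So, replacing $L$ by a power, we may assume that $L|_S$ defines a point $g\in G$.

The Picard scheme represents an fppf sheaf. So there are a flat surjection $U\to G$ of finite type and a line bundle $\nN$ on $S\times U$ which induces it. Push $p_S^*Q'\otimes\nN$ forward to $X\times U$, and apply the kernel $\pP$ relative to $U$. By base change, the resulting object of $D(Y\times U)$ has derived fibers
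$$\Phi(j_*(Q'\otimes\nN_u)),\qquad u\in U.$$
Its support is proper over $U$. So the points $u$ at which the fiber has finite support form an open set. The image $O\subset G$ of this set is open. It contains the identity, because $\Phi(Q_y)=\oO_y$.

It remains to find $k\ne0$ with $g^k\in O$. This is clear if $g$ has finite order. Otherwise the closure $H$ of $\{g^k\mid k\in\ZZ\}$ is a subgroup of positive dimension. Then $(O\cap H)\setminus\{1\}$ is a nonempty open subset of $H$, so it contains some $g^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{divisors}]
(i) If $D$ is compatible, apply Theorem~\ref{main} with $n=1$. Conversely, if $\Phi$ restricts to $(D,D')$, then $\Theta(\oO_X(-D)_\Delta)\cong(I_{D'})_\Delta$ by Proposition~\ref{criterion}. So $I_{D'}\otimes-$ is an equivalence, and each $I_{D'}\otimes\oO_y$ is indecomposable. This object is a sum of shifts of $\oO_y$ with nonzero $\hH^0$, so it is $\oO_y$. Hence $I_{D'}$ is a line bundle, and $D$ is compatible.

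(ii) The condition is necessary by Lemma~\ref{match}(i). Assume it, and put
$$L=\oO_X(D),\qquad T=\Phi(L\otimes\Psi(-)).$$
Each $X_y$ is connected and $L$ is numerically trivial on it, so it is either contained in $D$ or disjoint from $D$. The $X_y$ cover $X$. Hence the open set $Y^\circ=\{y\mid X_y\cap D=\emptyset\}$ is nonempty, and $T(\oO_y)\cong\oO_y$ for $y\in Y^\circ$.

Let $y\in Y$ be arbitrary. By Lemmas~\ref{return} and \ref{points}(i), there are $k\ne0$, a neighborhood $U_y$, a morphism $f\colon U_y\to Y$ and $r\in\ZZ$ such that $T^k(\oO_{y'})\cong\oO_{f(y')}[r]$ for $y'\in U_y$. Restricting to $U_y\cap Y^\circ$ shows that $r=0$ and that $f$ is the inclusion. So $T^k$ and $T^{-k}$ fix every $\oO_{y'}$ with $y'\in U_y$.

Finitely many $U_y$ cover $Y$. Let $k$ be a positive common multiple of their exponents. Then $T^k$ fixes every skyscraper sheaf, and $L^k$ is compatible by Lemma~\ref{points}(ii).
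\end{proof}

\section{Fourier-Mukai transforms of varieties with $\kappa(X,\pm K_X)\ge\dim X-1$}\label{kod}

In this section we apply Theorem~\ref{main} to general fibers, in order to compare the dimensions of special ones.

\begin{thm}\label{dim}
Assume that $\kappa(X,K_X)\ge d-1$ or $\kappa(X,-K_X)\ge d-1$. Then matching closed subsets of $X$ and $Y$ have the same dimension. In particular $\dim\Bs|mK_X|=\dim\Bs|mK_Y|$ for all $m$. In Theorem~\ref{main} we have $\dim C=\dim C^\dag$, so $\Phi$ restricts to $(C,C^\dag)$ as soon as $C$ has codimension $n$.
\end{thm}

The proof rests on a variant of Kawamata's argument for $K$-equivalence~\cite{Ka}.

\begin{lem}\label{graph}
Suppose that $\Gamma$ contains the graph of a dominant rational map $\mu\colon Y\dashrightarrow X$.
\begin{itemize}
\item[(i)] Let $q\colon V\to Y$ be a birational morphism from a smooth projective variety, such that $p=\mu q$ is a morphism. Then $p$ and $q$ have the same ramification divisor.
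\item[(ii)] If $Z\subset X$ and $Z'\subset Y$ match, then $\dim Z\ge\dim Z'$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $R_p$ and $R_q$ be the ramification divisors. Since $V$ maps to $\Gamma$, Lemma~\ref{match}(i) gives $p^*K_X\equiv q^*K_Y$. So $R_p-R_q\equiv0$. Its push-forward to $Y$ is $q_*R_p\ge0$, so it is effective by the negativity lemma \cite[Lemma 3.39]{KM}. An effective numerically trivial divisor is zero.

(ii) We may assume $\emptyset\neq Z'\ne Y$. Let $Z_0$ be a component of $Z'$, of codimension $c$. Choose $V$ to dominate the blow-up of $Z_0$. Then $V$ contains a prime divisor $F$ with $q(F)=Z_0$, whose coefficient in $R_q=R_p$ is $c-1$. At a general point of $F$, the differential of $p$ has rank at most $\dim p(F)+1$. So its determinant vanishes along $F$ to order at least $d-\dim p(F)-1$. Hence $\dim p(F)\ge d-c$. Finally $p(F)\subset Z$, because $Z$ and $Z'$ match.
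\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
The hypothesis is symmetric in $X$ and $Y$, so it suffices to find $\mu$ as in Lemma~\ref{graph}. If some $X_y$ or $Y_x$ is finite, Lemma~\ref{points}(i) gives a birational $\mu$. So assume that they all have positive dimension. If $d=1$, then $\Gamma=X\times Y$ and the theorem is trivial. Let $d\ge2$.

\emph{The general fibers.} Choose $m$ such that the morphism $\varphi$ defined by $|mK_X|$ outside its base locus has image of dimension at least $d-1$. Define $\varphi^\dag$ by $|mK_Y|$, with values in the same projective space. By Lemma~\ref{match}(ii) the base loci match, and $\varphi(x)=\varphi^\dag(y)$ for all other points $(x,y)\in\Gamma$. So the two images have the same closure $B$, and $\varphi$ contracts $X_y$ for $y\notin\Bs|mK_Y|$. Hence $\dim B=d-1$.

Let $y$ be general, and $b=\varphi^\dag(y)$. By generic smoothness, $\varphi^{-1}(b)$ is a smooth curve. It contains the connected projective curve $F=X_y$, which is therefore one of its connected components. Take $d-1$ hyperplanes which meet $B$ transversally at $b$. They exhibit $F$ as a connected component of an intersection of $d-1$ members of $|mK_X|$. Its normal bundle is trivial and $K_X\cdot F=0$, so $F$ has genus one.

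By Theorem~\ref{main}, $F^\dag$ is a smooth curve through $y$, and $\Psi$ restricts to an equivalence $D(F^\dag)\to D(F)$. For $y'\in F^\dag$, the image of $\oO_{y'}$ is a simple object on a smooth curve with support of positive dimension. So $Q_{y'}$ is a shift of a simple vector bundle $W_{y'}$ on $F$. These bundles are pairwise non-isomorphic, because the $Q_{y'}$ are mutually orthogonal.

In the same way $P_x$ is a shift of a vector bundle on $F^\dag$ for $x\in F$. So for an ample line bundle $H$ on $Y$, the number $\rk\Psi(H^k)=\chi(H^k,P_x)$ is a nonconstant function of $k$. Fix $G=\Psi(H^k)$ of nonzero rank.

\emph{Construction of $\mu$.} Over a small enough dense open set $Y^\circ\subset Y$, the reduced scheme $\Gamma$ is a smooth family $\Gamma^\circ\to Y^\circ$ of genus one curves $X_y$. Over $Y^\circ$, filter the cohomology sheaves of $\eE$ with $\oO_{\Gamma^\circ}$-modules as quotients. Shrink $Y^\circ$ so that these quotients are flat over it. Their alternating sum is a class $\varepsilon\in K(\Gamma^\circ)$ which restricts to $\pm[W_y]$ on $X_y$. The rank of $\varepsilon$ is constant, and hence so are the sign and $\rk W_y$.

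By Riemann-Roch, the line bundle $\lL=\det(\varepsilon\cdot p_1^*[G^\vee])$ has degree
$$\chi(G,Q_y)=\chi(H^k,\oO_y)=1$$
on $X_y$. It therefore defines a section of $\Gamma^\circ\to Y^\circ$. This is a morphism $\mu\colon Y^\circ\to X$ with graph in $\Gamma$, such that $\lL|_{X_y}\cong\oO_{X_y}(\mu(y))$.

\emph{Dominance.} For $y'\in F^\dag\cap Y^\circ$ we have
$$\oO_F(\mu(y'))\cong(\det W_{y'})^{\pm\rk G}\otimes(\det G|_F)^{-\rk\varepsilon}.$$
A simple bundle on an elliptic curve is determined by its rank and determinant~\cite{At}. So $\det W_{y'}$ takes infinitely many values. Since $\rk G\ne0$, so does $\mu(y')$. Thus the closure of the image of $\mu$ contains $X_y$ for general $y$. These curves lie over a dense subset of $B$, so $\mu$ is dominant.
\end{proof}

\section{Surfaces and counterexamples}

Finally we decide in which dimensions Toda's speculation holds for ordinary intersections, and show that the other statements are sharp.

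\begin{thm}\label{threshold}
\begin{itemize}
\item[(i)] If $d\le2$, then $D(C)\simeq D(C^\dag)$ for every $C$ as in Theorem~\ref{main}.
\item[(ii)] For each $d\ge3$ there are derived equivalent minimal $d$-folds of general type $X,Y$, and divisors $E_1,E_2\in|K_X|$, such that $C=E_1\cap E_2$ is smooth and connected but $D(C)\not\simeq D(C^\dag)$.
\item[(iii)] For $d=4$ there is an example with all $E_i\in|-K_X|$ in which both $C$ and $C^\dag$ are smooth, but $D(C)\not\simeq D(C^\dag)$.
\end{itemize}
\end{thm}
\begin{proof}
(i) Suppose first that some $X_y$ or $Y_x$ is finite. Then $\Gamma$ contains the graph of a birational map $\mu\colon Y\dashrightarrow X$. By Lemma~\ref{graph}(i) it is an isomorphism in codimension one, hence an isomorphism. By Lemma~\ref{match}(ii) we have $\mu^*E_i=E_i^\dag$, so $C\cong C^\dag$.

Otherwise all $X_y$ and $Y_x$ have positive dimension. The support of each $E_j$ is a union of connected sets $X_y$. So $d=2$, and every component $\gamma$ of $E_j$ lies in some $X_y$. Hence $E_i\cdot\gamma=0$ for all $i$.

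Let $S$ be the connected component of $\bigcup E_i$ containing $C$, and $E_i'$ the part of $E_i$ supported on $S$. As $S$ is connected, an effective $\mathbb{Q}$-divisor supported in $S$ and orthogonal to all its components is either zero or has support $S$. Apply this to $E_i'-tE_j'$, with $t$ maximal such that it is effective. We find that the $E_i'$ are proportional, so $C$ is the smallest of them. Thus $C$ is a divisor, and $\omega_C=\omega_X(C)|_C$ is numerically trivial. The same holds for $C^\dag$, and Theorem~\ref{classical} applies.

For (ii) and (iii), let $f,g$ be general forms of degree $e\ge2$ on $\PP^{d+1}$, and put
$$W=\{x_0f+x_1g=0\}\subset\PP^{d+1},\qquad\Sigma=\{x_0=x_1=f=g=0\}.$$
By Bertini's theorem, $\Sigma$ is smooth of dimension $d-3$ and is the singular locus of $W$. Along $\Sigma$ the four equations are part of a system of local coordinates. Let $X$ and $Y$ be the blow-ups of $W$ in the ideals $(x_0,x_1)$ and $(x_0,g)$. They are small resolutions, related by a standard flop over $\Sigma$. Their canonical bundles are the pull-backs of $\oO_W(e-d-1)$.

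Pull-back and push-forward through the common blow-up give an equivalence $\Phi\colon D(X)\to D(Y)$. This is \cite[Theorem 3.6]{BO1}; see \cite[Theorem 1]{BFR} for the statement in families, and also \cite{Br} for threefolds. By Lemma~\ref{match}(ii), if $E\in|mK_X|$ is the pull-back of a Cartier divisor on $W$, then $E^\dag$ is the pull-back of the same divisor.

(ii) Take $e=d+2$, and define $E_1,E_2\in|K_X|$ by $x_0,x_1$. Then $C$ and $C^\dag$ are the inverse images of the linear space $\{x_0=x_1=0\}$, so they are connected. Away from $\Sigma$ they are smooth.

Near $\Sigma$, one chart of $X$ has $x_0=ux_1$ and $g=-uf$, with $u,x_1,f$ among the coordinates. There $C=\{x_1=0\}$. The other chart is symmetric, so $C$ is smooth. One chart of $Y$ has $x_0=vg$ and $x_1=-vf$, with $v,f,g$ among the coordinates. There $C^\dag=\{vf=vg=0\}$, which is singular. The skyscraper sheaf of a singular point has self-extensions in infinitely many degrees, and no object of $D(C)$ does.

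(iii) Take $d=4$ and $e=2$. Then $\Sigma$ is an elliptic curve of degree four. Define the $E_i\in|-K_X|$ by a basis of the cubic forms on $W$ which vanish on $\Sigma$. These generate the ideal sheaf of $\Sigma$, so $C$ and $C^\dag$ are the inverse images of $\Sigma$. In charts as above they are reduced, and
$$C\cong\Sigma\times\PP^1,\qquad C^\dag\cong\PP(\oO_\Sigma\oplus\oO_\Sigma(1)).$$
We have $h^0(-K_C)=3$, while
$$h^0(-K_{C^\dag})=h^0(\oO_\Sigma(-1)\oplus\oO_\Sigma\oplus\oO_\Sigma(1))=5.$$
This number is a derived invariant \cite[Corollary 4.4]{To}.
\end{proof}

The last two examples use the twist along a spherical object $A$. This is the autoequivalence $F\mapsto\mathrm{Cone}(\mathbf{R}\Hom(A,F)\otimes A\to F)$ of Seidel and Thomas~\cite{ST}.

\begin{exa}
On a surface, $\Phi$ need not restrict to $(C,C^\dag)$. Let $X=Y$ be the minimal resolution of a quintic surface in $\PP^3$ with a single node. Three independent planes through the node give canonical divisors whose intersection is the exceptional curve $C\cong\PP^1$. Let $\Phi$ be the twist along $\oO_C$. Then $\Gamma$ contains the diagonal, so $E_i^\dag=E_i$ and $C^\dag=C$. For $x\in C$ we have $Y_x=C$, and $\deg\omega_C=-2$. So condition (c) of Theorem~\ref{classical} fails.
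\end{exa}

\begin{exa}\label{enriques}
The multiple in Theorem~\ref{divisors}(ii) is necessary. Let $\widetilde S$ be a K3 surface with a fixed point free involution $\iota$. Let $X=Y$ be the quotient of $\widetilde S\times\PP^1$ by $(s,z)\mapsto(\iota s,-z)$. The image $S$ of $\widetilde S\times\{0\}$ is an Enriques surface with normal bundle $\omega_S$. The holomorphic two-form and the vector field $z^2\partial_z$ are both anti-invariant, so $2S\in|-K_X|$.

We have $\omega_X|_S\cong\oO_S$ and $\Ext^*_X(\oO_S,\oO_S)=\CC\oplus\CC[-3]$, so $\oO_S$ is spherical. Let $\Phi$ be its twist. Then $\Phi(\oO_S)\cong\oO_S[-2]$. If $S$ were compatible, $\Phi(\omega_S)=\Phi(\oO_S\otimes\oO_X(S))$ would also be concentrated in degree two. But $\Hom(\oO_S,\omega_S)=0$, so $\omega_S$ injects into $\hH^0(\Phi(\omega_S))$. Thus $2S$ is compatible and $S$ is not.
\end{exa}

\end{document}
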